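\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\RK}[1]{\mathcal{R}^{#1}\mathfrak{K}}
\newcommand{\Ext}{\operatorname{Ext}}
\numberwithin{equation}{section}

\title[Comparing $\Ext$ and $\Ext_{\fK}$]{A short proof of the comparison theorem for the derived functors of the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, using neither Lusky's theorem nor the theory of $\mathscr L_p$-spaces, of the theorem of Cabello S\'anchez, Castillo, Salguero-Alarc\'on and Trejo-Arroyo that compares the vanishing of $\Ext$ and $\Ext_\fK$, and of their identification of the projective and injective derived functors of the ideal $\fK$ of compact operators.
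\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose}
Extending an operator and extending it compactly are different problems, and the second has been studied since Lindenstrauss' memoir \cite{memoir}. The obstruction to the first lies in $\Ext$. Cabello S\'anchez, Castillo, Salguero-Alarc\'on and Trejo-Arroyo \cite{source} study the obstruction to the second through the derived functors $\Ext^n_\fK$ of the ideal of compact operators. They show that projective and injective resolutions lead to the same functors \cite[Proposition 3.1]{source}. They then prove that, under suitable approximation and complementation hypotheses, each of the conditions $\Ext(X,Y)=0$ and $\Ext_\fK(X,Y)=0$ implies the other \cite[Theorem 4.7]{source}. Our aim is a simpler proof of this comparison theorem. We prove the proposition too, since the notation $\Ext_\fK$ rests on it.

The proofs in \cite{source} import two results. The proposition uses the extension and lifting theorems for $\mathscr L_\infty$- and $\mathscr L_1$-spaces of Lindenstrauss and Rosenthal \cite{LR}. The comparison theorem uses Lusky's theorem that the bounded approximation property passes from $X$ to the kernel of a quotient map $\ell_1(\Gamma)\to X$; see \cite[Proposition 5.3.3]{hmbst}. That is the deepest step in its proof. Castillo and Moreno \cite{CM}, who treat arbitrary $\mathscr L_1$-spaces, reach it through quasilinear maps, a universal nonlinear envelope of $X$, local splitting and a three-space theorem.

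We replace both imports by one elementary fact: a relatively compact family of vectors can be lifted, as such, through a surjective operator. Lusky's theorem becomes unnecessary because a compact operator on $\ell_1(\Gamma)$ can be redefined so as to fix any finite set of unit vectors, without losing compactness or control of the norm.

\subsection{Summary}
Section~\ref{sec:back} fixes the definitions and proves the lifting fact, which is classical. Section~\ref{sec:der} identifies the two derived functors by one diagram chase, which works in every degree and also gives naturality. Section~\ref{sec:comp} proves the comparison theorem, and can be read directly after Section~\ref{sec:back}. The successive approximations in its first part and the weak* limit in its second come from \cite{source}; the simplification is formula \eqref{eq:S}. Section~\ref{sec:misc} extends the theorem to all degrees and recovers Lusky's theorem from the same formula.

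\subsection{Notational conventions}
Banach spaces are real or complex and need not be separable. Operators are linear and bounded. We write $\fL(X,Y)$ and $\fK(X,Y)$ for the Banach spaces of all operators and of compact operators from $X$ to $Y$. The unit vectors of $\ell_1(\Gamma)$ are $e_\gamma$. A family $(w_\gamma)_{\gamma\in\Gamma}$ of vectors is \emph{relatively compact} if its set of values is. Finite subsets of a set are directed by inclusion.

\section{Background}\label{sec:back}

\subsection{Resolutions and derived functors}
A Banach space is projective if operators defined on it lift through surjective operators, and injective if operators into it extend from subspaces. Every Banach space is a quotient of some $\ell_1(\Gamma)$ and a subspace of some $\ell_\infty(\Gamma)$. Hence projective spaces are complemented in the former and injective spaces in the latter.

Let $n\geq 1$. Truncating a projective resolution of $X$ and an injective resolution of $Y$ gives exact sequences
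\begin{gather*}
0\to K_n\to P_n\to\dots\to P_1\to X\to 0,\\
0\to Y\to I_1\to\dots\to I_n\to Q_n\to 0,
\end{gather*}
with each $P_k$ projective and each $I_k$ injective. As in \cite[\S\S 3.1, 3.2]{source}, the two derived functors of $\fK$ are
$$
\RK{n}(-,Y)X=\frac{\fK(K_n,Y)}{\fK\text{-extensible}},\qquad
\RK{n}(X,-)Y=\frac{\fK(X,Q_n)}{\fK\text{-liftable}}.
$$
The denominators consist of the operators that have a compact extension to $P_n$ and a compact lifting to $I_n$, respectively. As for any additive functor, the choice of resolutions is immaterial. In degree $0$ both functors are $\fK(X,Y)$.

The usual space $\Ext^n(X,Y)$ is the quotient of $\fL(K_n,Y)$ by the operators that extend to $P_n$; for its agreement with Yoneda's description see \cite[Remark 6.44]{FS}. We omit the index $n$ when $n=1$.

\subsection{Compact operators}
The facts in this subsection are classical, and we include their proofs to keep the argument self-contained. The first is the iteration in Banach's proof of the open mapping theorem.

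\begin{lem}\label{lem:iter}
Let $R:Z\to W$ be an operator between Banach spaces and let $C>0$. Suppose that for every $w$ with $\|w\|\leq 1$ there is $z$ with $\|z\|\leq C$ and $\|w-Rz\|\leq 1/2$. Then every $w\in W$ has a preimage of norm at most $2C\|w\|$.
\end{lem}

\begin{proof}
Start with $\|w_0\|\leq 1$. Choose $z_k$ for $w_k$ as in the hypothesis and put $w_{k+1}=2(w_k-Rz_k)$. Then $w_0=R\big(\sum_{k\geq 0}2^{-k}z_k\big)$.
\end{proof}

\begin{lem}\label{lem:lift}
For every surjective operator $q:Z\to W$ between Banach spaces there is a constant $M$ with the following property. If $(w_\gamma)$ is a relatively compact family in $W$, then there is a relatively compact family $(z_\gamma)$ in $Z$ with $qz_\gamma=w_\gamma$ and $\sup\|z_\gamma\|\leq M\sup\|w_\gamma\|$.
\end{lem}

\begin{proof}
The relatively compact families in a Banach space, with a given index set, form a Banach space under the supremum norm. Such a family in the unit ball of $W$ is within $1/2$ of one that takes finitely many values, all in that ball. By the open mapping theorem these values have preimages of norm at most $C$, where $C$ depends only on $q$. Apply Lemma~\ref{lem:iter} to the operator $(z_\gamma)\mapsto(qz_\gamma)$.
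\end{proof}

An operator $\tau:\ell_1(\Gamma)\to W$ corresponds isometrically to the bounded family $(\tau e_\gamma)$ in $W$. An operator $W\to\ell_\infty(\Gamma)$ corresponds isometrically to the bounded family of its coordinates in $W^*$. In both cases \emph{the operator is compact if and only if the family is relatively compact}. Necessity is clear in the first case and follows from Schauder's theorem in the second. For sufficiency, approximate the family uniformly by finitely valued ones, which define finite rank operators.

\begin{cor}\label{cor:exact}
A compact operator on a projective space lifts compactly through any surjective operator. A compact operator into an injective space extends compactly to any superspace.
\end{cor}

\begin{proof}
By complementation it suffices to consider $\ell_1(\Gamma)$ and $\ell_\infty(\Gamma)$. For liftings, apply Lemma~\ref{lem:lift} to the given surjection. For extensions from $W$ to $Z\supset W$, apply it to the restriction map $Z^*\to W^*$, which is onto by the Hahn--Banach theorem.
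\end{proof}

\section{The two derived functors of $\fK$}\label{sec:der}

The next result is \cite[Proposition 3.1]{source}. It is obtained there by induction from the case $n=1$, which is due to Castillo, Garc\'ia and Su\'arez \cite{CGS}. The proof below is a symmetric form of the chain homotopy argument used to compare resolutions \cite[Chapter V]{CE}.

\begin{prop}\label{prop:balance}
For all Banach spaces $X,Y$ and all $n\geq 1$ there is a linear isomorphism $\RK{n}(-,Y)X\to\RK{n}(X,-)Y$, natural in $X$ and $Y$. It takes the class of $\tau$ to the class of $\sigma$ exactly when there is a commutative diagram
\begin{equation}\label{eq:ladder}
\xymatrix@C=1.6pc{
0\ar[r]&K_n\ar[r]\ar[d]^{\tau}&P_n\ar[r]\ar[d]&\cdots\ar[r]&P_1\ar[r]\ar[d]&X\ar[r]\ar[d]^{\sigma}&0\\
0\ar[r]&Y\ar[r]&I_1\ar[r]&\cdots\ar[r]&I_n\ar[r]&Q_n\ar[r]&0}
\end{equation}
whose vertical arrows are all compact.
\end{prop}

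\begin{proof}
Rename the terms of the rows, from left to right, as $A_0,\dots,A_{n+1}$ and $B_0,\dots,B_{n+1}$, and write $d$ for every horizontal arrow. Thus $A_i$ is projective and $B_i$ is injective for $1\leq i\leq n$. A \emph{ladder} is a family of compact operators $f_i:A_i\to B_i$ with $df_i=f_{i+1}d$, that is, a diagram \eqref{eq:ladder}. We use two rules.
\begin{itemize}
\item[(E)] If $g:A_i\to W$ is compact, $gd=0$, and $W$ is injective or $i=n$, then $g=hd$ with $h$ compact.
\item[(L)] If $g:W\to B_i$ is compact, $dg=0$, and $W$ is projective or $i=1$, then $g=dh$ with $h$ compact.
\end{itemize}
In (E), exactness and the open mapping theorem show that $g$ induces a compact operator on the closed subspace $d(A_i)$ of $A_{i+1}$. Corollary~\ref{cor:exact} extends it, and for $i=n$ there is nothing to extend. In (L), $g$ is a compact operator into the closed subspace $d(B_{i-1})$. Corollary~\ref{cor:exact} lifts it, and for $i=1$ one just inverts $d$ on its range.

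We claim that the linear maps $f\mapsto[f_0]$ and $f\mapsto[f_{n+1}]$, from the space of ladders to the two derived spaces, are onto and have the same kernel.

\smallskip
\emph{They are onto.} Given a compact $f_0$, apply (E) to $df_i$ to obtain $f_{i+1}$, for $i=0,\dots,n$. Given a compact $f_{n+1}$, apply (L) to $f_{i+1}d$ to obtain $f_i$, for $i=n,\dots,0$. The vanishing condition in the rule is trivial at the first step. At later steps it follows from the square just built and $dd=0$.

\smallskip
\emph{They have the same kernel.} Call a square of a ladder \emph{null} if its diagonal $df_i=f_{i+1}d$ equals $dhd$ for some compact $h:A_{i+1}\to B_i$. Since $Y\to I_1$ is one-to-one, the first square is null exactly when $f_0$ is $\fK$-extensible. Since $P_1\to X$ is onto, the last is null exactly when $f_{n+1}$ is $\fK$-liftable. It remains to compare two adjacent squares, whose diagonals are $f_id$ and $df_i$ with $1\leq i\leq n$. If $f_id=dhd$, then (E) applied to $f_i-dh$ gives a compact $h'$ with
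$$
f_i=dh+h'd,
$$
and so $df_i=dh'd$. Conversely, if $df_i=dh'd$, then (L) applied to $f_i-h'd$ gives the same identity for some compact $h$, and so $f_id=dhd$. This proves the claim.

\smallskip
Hence $[f_0]\mapsto[f_{n+1}]$ is a well-defined isomorphism. Suppose that it takes $[\tau]$ to $[\sigma]$, and choose a ladder with $f_0=\tau$. Then $\sigma=f_{n+1}+dh$ with $h$ compact. Replacing $f_n$ by $f_n+hd$ and $f_{n+1}$ by $\sigma$ gives \eqref{eq:ladder}.

Finally, operators $a:X'\to X$ and $b:Y\to Y'$ induce morphisms $(a_i)$ and $(b_i)$ of the truncated resolutions, with $a_{n+1}=a$ and $b_0=b$. They act on the derived spaces by $[\tau]\mapsto[b_0\tau a_0]$ and $[\sigma]\mapsto[b_{n+1}\sigma a_{n+1}]$. If $(f_i)$ is a ladder then so is $(b_if_ia_i)$, which proves naturality.
\end{proof}

Following \cite{source}, we write $\Ext^n_\fK(X,Y)$ for either of these spaces.

\section{Comparing $\Ext$ and $\Ext_\fK$}\label{sec:comp}

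The comparison theorem involves two notions, which we take in the form used in \cite{source}.
\begin{itemize}
\item A Banach space has the bounded approximation property (BAP) if there is $\lambda$ such that each finite subset is fixed pointwise by a finite rank endomorphism of norm at most $\lambda$.
\item A Banach space $Y$ is an ultrasummand if there is a bounded projection of $Y^{**}$ onto $Y$.
\end{itemize}

\begin{thm}[{\cite[Theorem 4.7]{source}}]\label{thm:main}
The following hold for all Banach spaces $X$ and $Y$.
\begin{enumerate}
\item[(a)] When $Y$ has the BAP, $\Ext(X,Y)=0$ implies $\Ext_\fK(X,Y)=0$.
\item[(b)] When $Y$ is an ultrasummand and at least one of $X,Y$ has the BAP, $\Ext_\fK(X,Y)=0$ implies $\Ext(X,Y)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a surjective operator $q:P=\ell_1(\Gamma)\to X$ with $\|q\|\leq 1$, and let $K=\ker q$. The conditions $\Ext(X,Y)=0$ and $\Ext_\fK(X,Y)=0$ say that the restriction maps
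$$
\fL(P,Y)\to\fL(K,Y)\qquad\text{and}\qquad\fK(P,Y)\to\fK(K,Y),
$$
respectively, are onto. If one of them is onto, the open mapping theorem gives a constant $C$ such that every $u$ in its range has an extension of norm at most $C\|u\|$.

\smallskip
(a) Let $\tau\in\fK(K,Y)$ with $\|\tau\|\leq 1$, and let $v:P\to Y$ be an extension with $\|v\|\leq C$. Take a finite rank $T:Y\to Y$, with $\|T\|\leq\lambda$, that fixes a finite $\frac{1}{2(1+\lambda)}$-net of the image of the unit ball under $\tau$. Then $Tv$ is compact, $\|Tv\|\leq\lambda C$, and $\|\tau-Tv|_K\|=\|\tau-T\tau\|\leq 1/2$. By Lemma~\ref{lem:iter} the second restriction map is onto.

\smallskip
(b) Let $u\in\fL(K,Y)$. We first show that $u$ is the pointwise limit of a bounded net of compact operators $\tau_F:K\to Y$. If $Y$ has the BAP, put $\tau_F=T_Fu$, where $T_F$ has finite rank and norm at most $\lambda$, and fixes the finite set $F\subset Y$.

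Suppose that $X$ has the BAP. For finite $F\subset\Gamma$, take a finite rank $T_F:X\to X$, with $\|T_F\|\leq\lambda$, that fixes $qe_\gamma$ for all $\gamma\in F$. By Lemma~\ref{lem:lift} there is a relatively compact family $(z_\gamma)$ in $P$ with $qz_\gamma=T_Fqe_\gamma$ and $\|z_\gamma\|\leq M\lambda$, where $M$ depends only on $q$. Define $S_F:P\to P$ by
\begin{equation}\label{eq:S}
S_Fe_\gamma=\begin{cases}e_\gamma&\text{if }\gamma\in F,\\ z_\gamma&\text{if }\gamma\notin F.\end{cases}
\end{equation}
Then $S_F$ is compact and $\|S_F\|\leq\max(1,M\lambda)$. Checking on unit vectors gives $qS_F=T_Fq$, so $S_F(K)\subset K$. The bounded net $(S_F)$ eventually fixes each finitely supported vector, and therefore converges pointwise to the identity of $P$. Put $\tau_F=uS_F|_K$.

In either case the hypothesis provides a bounded net of extensions $v_F:P\to Y$ of the $\tau_F$. Take an ultrafilter containing the tails of the index set, and let $vx$ be the weak* limit of $v_Fx$ in $Y^{**}$ along it. Then $v:P\to Y^{**}$ is an operator that agrees with $u$ on $K$. Composing it with a projection of $Y^{**}$ onto $Y$ gives the required extension of $u$.
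\end{proof}

\section{Some remarks and an open problem}\label{sec:misc}

\subsection*{Higher degrees}
A Banach space has the bounded compact approximation property (BCAP) if its identity is the pointwise limit of a bounded net of compact operators. The possibility of weakening the BAP to the BCAP is noted in \cite{source}, in the discussion following Theorem 4.7. Formula \eqref{eq:S} accommodates this hypothesis on $X$, and it can be iterated.

\begin{prop}
For every $n\geq 1$, Theorem~\ref{thm:main} holds with $\Ext^n$, $\Ext^n_\fK$ and the BCAP in place of $\Ext$, $\Ext_\fK$ and the BAP.
\end{prop}

\begin{proof}
We first check that the BCAP passes from $X$ to $K$. Given a finite $F\subset\Gamma$ and $0<\varepsilon\leq 1$, take a compact $T:X\to X$ with $\|T\|\leq\lambda$ and $\|Tqe_\gamma-qe_\gamma\|\leq\varepsilon$ for $\gamma\in F$. Define $S$ as in \eqref{eq:S}, except that $Se_\gamma=e_\gamma+r_\gamma$ for $\gamma\in F$, where $qr_\gamma=Tqe_\gamma-qe_\gamma$ and $\|r_\gamma\|\leq M\varepsilon$. Again $qS=Tq$. These operators are compact and uniformly bounded, preserve $K$, and tend pointwise to the identity as $F$ increases and $\varepsilon\to 0$.

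Now choose a projective resolution of $X$ by spaces $\ell_1(\Gamma_k)$. If $X$ has the BCAP then, by induction, so does $K_n$. Repeat the proof of Theorem~\ref{thm:main} for the inclusion $K_n\subset P_n$. Part (a) needs only a compact $T$ with $\|T\|\leq\lambda$ and $\|\tau-T\tau\|\leq 1/2$. This exists because a bounded, pointwise convergent net of operators converges uniformly on compact sets. In part (b), the net of compact operators tending to $u$ is obtained by composing $u$ with the net given by the BCAP of $Y$ or of $K_n$.
\end{proof}

\subsection*{Lusky's theorem}
Compactness of $S_F$ was enough above, but when $X$ has the BAP one can also arrange finite rank. The vectors $T_Fqe_\gamma$ lie in the ball of radius $\lambda$ of a finite dimensional space, hence in the convex hull of finitely many vectors of norm at most $2\lambda$. Lift these to vectors of norm at most $2M\lambda$ and choose the $z_\gamma$ in the convex hull of the liftings. Then $(S_F|_K)$ is a bounded net of finite rank operators converging pointwise to the identity of $K$. This is the usual formulation of the BAP for $K$, so Lusky's theorem follows, for any $\Gamma$.

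The closest earlier argument we know is \cite[Lemmas 1.1 and 2.1]{CM}; see also \cite{CCM}. There a quasilinear map is modified, by means of such a convex hull, so as to have finite dimensional range on a given finite dimensional subspace while keeping finitely many prescribed values. Formula \eqref{eq:S} does the corresponding work directly on $\ell_1(\Gamma)$, so no envelope has to be built and nothing has to be transferred back to $K$.

\subsection*{The approximation hypothesis}
Our argument does not settle the following question, raised in \cite{source}.

\begin{prob}
\emph{Does $\Ext(X,Y)=0$ imply $\Ext_\fK(X,Y)=0$ for arbitrary Banach spaces $X$ and $Y$?}
\end{prob}

\end{document}
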